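\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\mnn}{\mathcal{M}_{nn}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\title{Short Proofs of Fast and Slow Mixing for Biased Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest neighbor transposition chain $\mnn$ picks two adjacent elements $i$
and $j$ of a permutation and puts $i$ first with probability $p_{i,j}$. Bhakta,
Miracle, Randall and Streib proved that it mixes rapidly on two classes of
inputs, ``Choose Your Weapon'' and weakly monotone ``League Hierarchies,'' and
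that it can need exponential time even when $p_{i,j}\geq 1/2$ for all $i<j$. We
give short proofs of all three results. For slow mixing we use a new example,
whose analysis consists of counting riffle shuffles. For rapid mixing we shorten
the projection argument of Greaves and Zhu, removing both its bound on angles
between projections and its $6\times 6$ eigenvalue computation. The resulting
bound of $O(n^5\log n)$ covers both classes. It requires neither weak
monotonicity nor that the $p_{i,j}$ be bounded away from $1$.
\end{abstract}

\section{Introduction}

A simple way to generate a random permutation of $n$ elements is to reorder
adjacent pairs one at a time. In the chain $\mnn$, the order given to a pair
$\{i,j\}$ is decided by a coin that puts $i$ first with probability $p_{i,j}$.
With fair coins the mixing time is $\Theta(n^3\log n)$, by a theorem of
Wilson~\cite{wilson}. When all coins have the same constant bias toward
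increasing order it is $\Theta(n^2)$, by a theorem of Benjamini et
al.~\cite{BBHM}. Fill~\cite{Fill} was led to general inputs $\bP=\{p_{i,j}\}$ by
the study of self-organizing lists. Call $\bP$ \emph{positively biased} if
$p_{i,j}\geq 1/2$ for all $i<j$, and \emph{monotone} if in addition these entries
are nonincreasing in $i$ and nondecreasing in $j$. Fill conjectured that fair
coins minimize the spectral gap among monotone inputs.

Bhakta, Miracle, Randall and Streib~\cite{BMRS} proved three theorems about
$\mnn$ (Theorems 5.1, 5.2 and 6.2 of their 2012 preprint). For entries bounded
away from $1$, its mixing time is $O(n^8\log(n/\epsilon))$ on the Choose Your
Weapon class and $O(n^9\log(n/\epsilon))$ on weakly monotone League Hierarchies.
On the other hand, some positively biased input on $2n$ elements has mixing time
at least $e^{n/24}/4-1/2$. Each upper bound uses a bijection, an auxiliary product
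chain and canonical paths. The lower bound uses a large deviation estimate for
staircase walks, a continuity argument to balance two phases, and conductance.

Further classes were treated by Haddadan and Winkler~\cite{HW}, Miracle and
Streib~\cite{MS}, and Miracle, Streib and Streib~\cite{MSS}. Gheissari, Lee and
Vigoda~\cite{GLV} proved a bound of $\Theta(n^2)$ when all $p_{i,j}$ with $i<j$
exceed $1/2$ by a constant. Greaves and Zhu~\cite{GZ} then proved Fill's
conjecture; see also Jain and Mizgerd~\cite{JM}. The gap bound of Greaves and Zhu
also applies to both classes of~\cite{BMRS}, and it is the simplest earlier route
to the two upper bounds that we know. For the lower bound we know of no earlier
proof other than that of Bhakta et al.

\vskip.1in
\noindent\underline{\bf Our results:} \
We show that $\mnn$ mixes in time $O(n^5\log n\,\log\epsilon^{-1})$ whenever $\bP$
is positively biased and $p_{i,k}\geq\min\{p_{i,j},p_{j,k}\}$ for all $i<j<k$
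(Theorem~\ref{fast}). This includes every input in either class and every
monotone input. Entries may be arbitrarily close to $1$, or equal to it.

We also give a positively biased input on $n$ elements with mixing time at least
$(2^n-n)/4$ (Theorem~\ref{slow}), which implies the slow mixing theorem
of~\cite{BMRS}. The example in~\cite{BMRS} has two features that its theorem does
not record: every bias is strict, and every nonzero entry of $\bP$ is at least a
constant. A second short example retains both (Theorem~\ref{slow2}).

\vskip.1in
\noindent\underline{\bf Techniques:} \
For the upper bound we adopt the framework of Greaves and Zhu. The chain is an
average of orthogonal projections, distant projections commute, and neighboring
ones are controlled by the chain on three elements. Arguments of this kind go back
to Knabe~\cite{Knabe}, and related local-to-global theorems appear
in~\cite{LLO,CL}. Greaves and Zhu start from the spectrum of a $6\times 6$ matrix,
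which Fill found by computer algebra. Their key lemma converts it into a bound on
angles, by splitting off the common range of two projections and studying singular
vectors. They finish with the least eigenvalue of a tridiagonal matrix.

We test the eigenvalue equation against one projection at a time. This gives
inequalities that are \emph{linear} in the local Dirichlet forms, so no angles are
needed. It remains to add them with the weights $r(n-r)$ that Bubley and
Dyer~\cite{BD} used for linear extensions. The bound for three elements comes from
two coin tosses. The $3\times 3$ matrix describing these tosses also appears
in~\cite{GZ}, in the analysis of the equality case. We lose a constant factor in
the gap, so we do not reprove Fill's sharp conjecture. A truncation at the end
removes the dependence on the smallest entry of $\bP$.

For the lower bound, observe that the only way out of the sorted permutation is to
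invert some pair $\{i,i+1\}$, while exponentially many permutations invert just
one such pair. We can therefore make these inversions exponentially unlikely and
still leave half of the stationary mass outside the sorted permutation.

\section{Preliminaries}

Let $n\geq 2$, and write $\sigma\in S_n$ as a list $\sigma(1),\ldots,\sigma(n)$.
The sorted list is $\id$. Throughout, $\bP$ is positively biased and
$p_{j,i}=1-p_{i,j}$.

\vspace{.1in}\noindent{\bf The Nearest Neighbor Markov chain $\mnn$}

\vspace{.05in}\noindent{\tt In each step:
\begin{itemize}
\item Pick $r\in\{1,\ldots,n-1\}$ uniformly.
\item Update position $r$: if positions $r$ and $r+1$ hold $x$ and $y$, put $x$
first with probability $p_{x,y}$, and otherwise put $y$ first.
\end{itemize}}

\noindent Let $\prob$ be the transition matrix. The \emph{weight} of $\sigma$ is
\[
w(\sigma)=\prod_{i<j,\ j\text{ ahead of }i\text{ in }\sigma}\frac{p_{j,i}}{p_{i,j}}\ \leq\ 1 .
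\]
An adjacent swap inserts or deletes one factor, so the distribution $\pi$
proportional to $w$ satisfies detailed balance. The state $\id$ has a loop and can
be reached from every state, so the chain converges to $\pi$.

\subsection{Convergence rates of Markov chains}

Let $d(t)=\max_\sigma\|\prob^t(\sigma,\cdot)-\pi\|_{tv}$. As in~\cite{BMRS}, the
\emph{mixing time} $\tau(\epsilon)=\min\{t:d(t)\leq\epsilon\}$ refers to the worst
starting state, and we take $\epsilon=1/4$ when it is not specified. The only
outside results we use are two textbook facts
\cite[Sections 4.4 and 12.2]{LPW}.

\begin{theorem}\label{standard}
Consider a finite Markov chain with stationary distribution $\pi$.
\begin{enumerate}
\item Suppose it is reversible, $\pi_*=\min_\sigma\pi(\sigma)>0$, and every
nonconstant eigenfunction has eigenvalue in $[0,1-\gamma]$. Then
$d(t)\leq e^{-\gamma t}/\pi_*$.
\item If $\|\prob^T(\sigma,\cdot)-\prob^T(\sigma',\cdot)\|_{tv}\leq 1/2$ for all
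$\sigma,\sigma'$, then $d(kT)\leq 2^{-k}$ for all $k\geq 1$.
\end{enumerate}
\end{theorem}

\section{Choose Your Weapon and League Hierarchy}

A \emph{Choose Your Weapon} input has $p_{i,j}=r_i$ for all $i<j$, where
$r_1,\ldots,r_{n-1}\in[1/2,1]$. A \emph{League Hierarchy} is given by a rooted
binary tree with leaves $1,\ldots,n$ from left to right and a value
$q_v\in[1/2,1]$ at each internal node $v$. It has $p_{i,j}=q_{i\vee j}$ for $i<j$,
where $i\vee j$ is the lowest common ancestor of $i$ and $j$. We need just one
property of these inputs, known in the theory of paired comparisons as moderate
stochastic transitivity.

\begin{definition}
A positively biased input $\bP$ is \emph{moderately transitive} if
$p_{i,k}\geq\min\{p_{i,j},p_{j,k}\}$ for all $i<j<k$.
\end{definition}

\begin{lemma}
Choose Your Weapon inputs, League Hierarchies and monotone inputs are moderately
transitive.
\end{lemma}

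\begin{proof}
Let $i<j<k$. A Choose Your Weapon input has $p_{i,k}=p_{i,j}$, and a monotone
input has $p_{i,k}\geq p_{i,j}$. In a League Hierarchy, $j$ lies in the left or the
right subtree of $i\vee k$. In the first case $p_{i,k}=p_{j,k}$, and in the second
$p_{i,k}=p_{i,j}$.
\end{proof}

\section{Bounding the mixing time of $\mnn$ for both classes}

The following theorem contains both upper bounds for $\mnn$ in~\cite{BMRS}.

\begin{theorem}\label{fast}
If $\bP$ is moderately transitive, then for $0<\epsilon<1$ the mixing time of
$\mnn$ satisfies
\[
\tau(\epsilon)\leq\lceil 3n^5\ln n\rceil\,\lceil\log_2\epsilon^{-1}\rceil .
\]
\end{theorem}

We first bound the spectral gap. For the next two lemmas, assume that $\bP$ is
moderately transitive and has all entries in $(0,1)$, so that $\pi>0$. Inner
products and norms are those of $L^2(\pi)$.

Let $E_r$ be the transition matrix of the update at position $r$. Acting on
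functions, it is conditional expectation under $\pi$ given the elements in all
positions other than $r$ and $r+1$. Hence $E_r$ and $D_r=I-E_r$ are orthogonal
projections. Following~\cite{JM}, we work with the latter. We have
\begin{equation}\label{average}
\prob=\frac{1}{n-1}\sum_{r=1}^{n-1}E_r=I-\frac{1}{n-1}\sum_{r=1}^{n-1}D_r .
\end{equation}
Updates of disjoint pairs of positions commute, and a product of commuting
orthogonal projections is an orthogonal projection. So for every function $f$,
\begin{equation}\label{far}
\ip{D_rf}{D_sf}\geq 0\qquad\text{if }|r-s|\geq 2 .
\end{equation}

\begin{lemma}\label{three}
For $1\leq r\leq n-2$, every nonzero eigenvalue of $D_r+D_{r+1}$ is at least
$1/2$.
\end{lemma}

\begin{proof}
Write $E=E_r$ and $F=E_{r+1}$. Both act separately on each set of six permutations
that agree outside positions $r,r+1,r+2$, so we restrict to one such set. The
range of $E$ then consists of the functions that depend only on which of the three
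moving elements is last.

Name these elements $x,y,z$, with $z$ currently last, and update position $r$ and
then position $r+1$. The element $x$ ends up last exactly when it loses a toss to
$y$ and then a toss to $z$. This has probability $\ell_x=p_{y,x}\,p_{z,x}$, which
is symmetric in $y$ and $z$. So $EF$ acts on the range of $E$ by a $3\times 3$
stochastic matrix whose off-diagonal entries in column $x$ both equal $\ell_x$.
This matrix is $\kappa I+\mathbf{1}\ell^{\mathsf T}$ with
$\kappa=1-\sum_x\ell_x$, and its eigenvalues are $1,\kappa,\kappa$.

Let the three elements be $i<j<k$, and put $a=p_{i,j}$, $b=p_{j,k}$, $c=p_{i,k}$
and $m=\min\{a,b\}$. Since $a+b\geq 1$ and $c\geq m$, we get (as in~\cite{JM} for
monotone inputs)
\begin{align*}
\kappa&=1-(1-a)(1-c)-a(1-b)-bc\\
&=ab-c(a+b-1)\ \leq\ ab-m(a+b-1)\ =\ m(1-m)\ \leq\ 1/4 .
\end{align*}

The eigenvalues of $D_r+D_{r+1}$ are nonnegative, so it suffices to consider an
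eigenvalue $1-\theta$ with $0<\theta<1$. Its eigenfunction $h$ satisfies
$Eh+Fh=(1+\theta)h$. Applying $E$ gives $EFh=\theta Eh$, and applying $F$ gives
$FEh=\theta Fh$. Hence $EF(Eh)=\theta^2Eh$. Moreover $Eh\neq 0$, since otherwise
$Fh=0$ and then $h=0$. Therefore $\theta^2=\kappa$, and $\theta\leq 1/2$.
\end{proof}

\begin{lemma}\label{gap}
If $f$ is nonconstant and $\sum_rD_rf=\lambda f$, then $\lambda\geq 2/n^2$.
\end{lemma}

\begin{proof}
Set $D_0=D_n=0$ and $y_r=\|D_rf\|^2=\ip{D_rf}{f}$. Some adjacent swap changes the
value of $f$, so $\sum_ry_r>0$. By Lemma~\ref{three}, the self-adjoint operator
$H=D_r+D_{r+1}$ satisfies $\|Hf\|^2\geq\frac12\ip{Hf}{f}$. Expanding both sides
gives
\[
\ip{D_rf}{D_{r+1}f}\geq-\tfrac14(y_r+y_{r+1}),
\]
which also holds trivially for $r=0$ and $r=n-1$. Now take the inner product of
the eigenvalue equation with $D_rf$ and use~\eqref{far}. For $1\leq r\leq n-1$,
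\[
\lambda y_r=\sum_s\ip{D_rf}{D_sf}\geq\tfrac14\,(2y_r-y_{r-1}-y_{r+1}).
\]
Multiply by $r(n-r)$ and sum by parts. These weights vanish at $0$ and $n$ and
have second difference $-2$, so
\[
\lambda\sum_r r(n-r)\,y_r\geq\tfrac12\sum_ry_r .
\]
The lemma follows because $r(n-r)\leq n^2/4$.
\end{proof}

To pass from the gap to the mixing time we need a lower bound on $\pi_*$. We
obtain one by changing $\bP$ so slightly that a run of polynomial length is
unlikely to be affected.

\begin{proof}[Proof of Theorem~\ref{fast}]
Let $T=\lceil 3n^5\ln n\rceil\leq 2n^6$ and $\delta=n^{-10}$. Define $\bP'$ by
$p'_{i,j}=\min\{p_{i,j},1-\delta\}$ for $i<j$. This input is moderately transitive
and has all entries in $[\delta,1-\delta]$. Its stationary distribution $\pi'$
therefore satisfies $\pi'_*\geq\delta^{\binom n2}/n!\geq n^{-5n^2}$.
By~\eqref{average} and Lemma~\ref{gap}, the nonconstant eigenfunctions of its chain
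have eigenvalues in $[0,1-2/n^3]$. By part~1 of Theorem~\ref{standard}, after $T$
steps this chain is within $n^{-6n^2}n^{5n^2}\leq 1/8$ of $\pi'$.

Run the chains for $\bP$ and $\bP'$ from the same state, with the same positions
and optimally coupled coins. They separate within $T$ steps with probability at
most $T\delta\leq 2/n^4\leq 1/8$. So every $\prob^T(\sigma,\cdot)$ is within $1/4$
of $\pi'$, and any two of these distributions are within $1/2$ of each other.
Part~2 of Theorem~\ref{standard} completes the proof.
\end{proof}

\section{Slow Mixing of $\mnn$}

We now show that positive bias alone does not give rapid mixing. This section uses
only the definitions of $\mnn$, $w$ and $\tau$.

\begin{theorem}\label{slow}
For every $n\geq 2$ there is a positively biased input on $n$ elements for which
$\mnn$ has mixing time $\tau(\epsilon)\geq(\frac12-\epsilon)(2^n-n)$.
\end{theorem}

\begin{proof}
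Let $R=2^n-n-1$, and set
\[
p_{i,i+1}=\frac{R}{R+1},\qquad\qquad p_{i,j}=\frac12\quad\text{for }j\geq i+2 .
\]
A permutation that inverts exactly $s$ of the pairs $\{i,i+1\}$ has weight
$R^{-s}$. Those that invert $\{k,k+1\}$ and no other such pair are the
interleavings of $1,\ldots,k$ with $k+1,\ldots,n$, other than $\id$. So
$\sum_{k=1}^{n-1}\bigl(\binom nk-1\bigr)=R$ permutations have $s=1$; this is the
classical count of nontrivial riffle shuffles. Their total weight equals
$w(\id)=1$, so $\pi(\id)\leq 1/2$.

In each step the chain leaves $\id$ with probability $1/(R+1)$. Hence
\[
d(t)\geq\prob^t(\id,\id)-\pi(\id)\geq\frac12-\frac{t}{R+1}. \qedhere
\]
\end{proof}

On $2n$ elements this gives $\tau(1/4)\geq(4^n-2n)/4$, which exceeds the bound
$e^{n/24}/4-1/2$ of~\cite{BMRS}. All three theorems are now proved.

Exponentially small entries are not essential, since the same penalty can be spread
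over linearly many swaps. The next example borrows from~\cite{BMRS} the device of
freezing the order within each half of the elements, and also the value of the
small bias. The bottleneck is now in the position of a single element, so it can
be counted exactly.

\begin{theorem}\label{slow2}
For every $n\geq 2$ there is an input on $2n$ elements, with
$p_{i,j}\in\{\frac12+\frac{1}{16n+2},\,\frac{16}{17},\,1\}$ for all $i<j$, for
which $\mnn$ has mixing time $\tau(1/4)\geq e^{n/12}/8\geq e^{n/24}/4-1/2$.
\end{theorem}

\begin{proof}
Call $1,\ldots,n$ \emph{small} and the other elements \emph{large}, and let
$m=\lfloor n/2\rfloor$. For $i<j$, set $p_{i,j}=1$ if both are small or both are
large. Set $p_{n,n+1}=\cdots=p_{n,n+m}=16/17$, and give each remaining pair the
value $\frac12+\frac1{16n+2}$. Inverting one of the $m$ special pairs divides the
weight by $16$. Inverting all the remaining pairs divides it by at most
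$(1+\frac1{4n})^{n^2}\leq e^{n/4}$.

The support of $\pi$ consists of the interleavings of the two sorted halves. Let
$A_k$ be the set of those with exactly $k$ large elements ahead of the element
$n$. Then $|A_k|=\binom{n-1+k}{k}$, and a step of the chain changes $k$ by at most
one. All special pairs are inverted once $k\geq m$, so
\[
w(A_0)=1,\qquad w(A_m)\leq 16^{-m}|A_m|,\qquad w(A_n)\geq 16^{-m}e^{-n/4}|A_n| .
\]
We have $|A_m|\leq 2^{n-1+m}\leq 8^m$. Also $|A_n|\geq 2^{n-1-m}|A_m|$, because
$|A_k|/|A_{k-1}|=(n-1+k)/k$ is at least $2$ for $k<n$ and at least $1$ for $k=n$.
Since $\ln 2>2/3$, it follows that
\[
\frac{\min\{\pi(A_0),\pi(A_n)\}}{\pi(A_m)}\geq 2^{n/2-1}e^{-n/4}\geq\tfrac12\,e^{n/12}.
\]

One of $\bigcup_{k<m}A_k$ and $\bigcup_{k>m}A_k$ has stationary probability at
most $1/2$. Call it $B$, and let $A$ be whichever of $A_0,A_n$ it contains. Start
the chain from $\pi$ conditioned on $A$. By stationarity its distribution is at all
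times pointwise at most $\pi/\pi(A)$. So it visits $A_m$ within $t$ steps with
probability at most $t\,\pi(A_m)/\pi(A)\leq 2te^{-n/12}$, and otherwise it is still
in $B$. By convexity of the total variation distance,
$d(t)\geq\frac12-2te^{-n/12}$, which gives the theorem.
\end{proof}

\begin{Remark}
As in~\cite{BMRS}, allowing arbitrary transpositions does not help. Let $Q$ be any
chain with stationary distribution $\pi$ that moves by transpositions. In
Theorem~\ref{slow}, stationarity gives
$Q(\id,\sigma)\leq\pi(\sigma)/\pi(\id)\leq 1/R$ for $\sigma\neq\id$, so the same
proof yields $\tau(1/4)\geq R/(4\binom n2)$. In Theorem~\ref{slow2}, a nonadjacent
transposition reverses all three pairs in some triple, and two elements of that
triple lie in the same half. Such a move would leave the support of $\pi$, so $Q$
never makes it from there, and the proof applies unchanged.
\end{Remark}

\end{document}
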